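\documentclass[11pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\O{{\mathscr O}}
\def\cA{{\mathscr A}}
\def\cH{{\mathscr H}}
\def\cL{{\mathscr L}}
\def\Yt{\widetilde Y}
\def\Kb{\overline K}
\def\Sym{\operatorname{Sym}}
\def\Mor{\operatorname{Mor}}
\def\Chow{\operatorname{Chow}}
\def\ord{\operatorname{ord}}
\def\Spec{\operatorname{Spec}}
\def\Proj{\operatorname{Proj}}
\def\NE{\operatorname{NE}}

\title{On curves with ample normal bundle in Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

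\begin{document}

\begin{abstract}
Hartshorne asked whether a subvariety with ample normal bundle has a multiple that moves in a covering family. For curves this is an open problem. We give a positive answer for curves of any genus on a Fano manifold of any dimension, provided the curve is not contained in a proper closed subset depending only on the manifold. In fact a multiple moves through any prescribed number of general points. The closed subset is empty when the spaces of rational curves have the expected dimension, for instance on a very general hypersurface of degree at most $N-2$ in $\PP^N$.
\end{abstract}

\maketitle
\thispagestyle{empty}

A curve of positive self-intersection on a surface may be rigid, but its multiples move in large linear systems. Hartshorne \cite{Har70} asked whether the same happens in higher codimension: if a smooth subvariety has ample normal bundle, does some multiple of it deform, as a cycle, in a family covering the ambient variety? Fulton and Lazarsfeld \cite{FL82} found a surface for which this fails, and the case of curves has remained open. Ottem \cite{Ott16} proved a numerical form of it, namely that the class of a curve with ample normal bundle is big. This produces many cycles numerically equivalent to a multiple of the curve, but does not show that any of them is a deformation of that multiple.

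In this paper we construct actual deformations when the ambient variety is Fano.

\begin{theorem}\label{main}
Let $X$ be a complex Fano manifold. There is a proper closed subset $V\subset X$ with the following property. If $C\not\subset V$ is a smooth curve with ample normal bundle, then some multiple of $C$ deforms in an irreducible family of curves covering $X$. Moreover, for every $k\ge1$, some multiple of $C$ moves through $k$ general points of $X$.
\end{theorem}

The last phrase is made precise in Definition \ref{moves}. There is no restriction on the dimension of $X$, on the genus or degree of $C$, or on how small the slopes of the normal bundle are. The set $V$ is explicit: it is the union of the subvarieties $Y$ whose Fujita invariant $a(Y)$ with respect to $-K_X$ exceeds $1$ (see \S\ref{fujita}). This is the locus that one also removes in Manin's conjecture.

Without any assumption on the normal bundle, the same argument shows where a curve must lie if its multiples do not move.

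\begin{theorem}\label{any}
Let $C$ be an integral curve on a complex Fano manifold $X$. If no multiple of $C$ moves in a covering family, then $C$ lies in a proper subvariety $Y$ with $a(Y)\ge1$. If $X$ has no proper subvariety with $a(Y)\ge 1$, then for every $k$ some multiple of $C$ moves through $k$ general points.
\end{theorem}

For many Fano manifolds $V$ is empty, and Hartshorne's question is then settled for all curves on $X$.

\begin{theorem}\label{expected}
Let $X$ be a complex Fano manifold such that every component of $\Mor(\PP^1,X)$ has the expected dimension, for example a very general hypersurface of degree at most $N-2$ in $\PP^N$. Then for every smooth curve $C\subset X$ with ample normal bundle and every $k$, some multiple of $C$ moves through $k$ general points.
\end{theorem}

Our starting point is the construction of rational curves in characteristic zero by Dong, Gao, Guo, Sun, Wu and Xie \cite{DGG26}. Using jets along a curve of positive anticanonical degree, they find a ruled surface on which a cover of the curve is a section of positive self-intersection. This moves a multiple of the curve inside one surface. The difficulty is that repeating the construction might never lead out of some proper subvariety $Y$. To exclude this, we apply an inequality of successive minima to the jet bundle. It shows that there are so many ruled surfaces that their rulings form a family of asymptotically the largest possible dimension. A count of rational curves on $Y$ then forces the normal sheaf of $Y$ to have arbitrarily small normalized degree on deformations of multiples of $C$. This contradicts the ampleness of $N_C$.

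We do not settle the question for arbitrary projective manifolds, nor for curves contained in $V$.

\section{Curves that move}

We work over $\CC$. Varieties and curves are integral unless stated otherwise. We write $\Chow(X)$ for the Chow variety of effective $1$-cycles on a projective variety $X$.

\begin{definition}\label{moves}
Let $C\subset X$ be a curve. We say that \emph{a multiple of $C$ moves through $k$ general points} if there are an integer $m\ge1$ and an irreducible closed subset $T\subset\Chow(X)$ containing $mC$, such that the general member of $T$ is an integral curve, and $k$ general points of $X$ lie on an integral member of $T$. For $k=1$ we call $T$ a \emph{covering family}.
\end{definition}

We will use the theorem of Boucksom--Demailly--P\u aun--Peternell \cite{BDPP} in the following form: if a divisor class on a smooth projective variety is not pseudoeffective, then it is negative on a family of integral curves covering a dense open subset.

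\subsection{Hartshorne's conjecture}
For curves, the problem reads as follows (see \cite[Conjecture A]{Ott16}).

\begin{conj}[Hartshorne]
Let $C$ be a smooth curve with ample normal bundle in a smooth projective variety $X$. Then a multiple of $C$ moves in a covering family.
\end{conj}

This is known when $X$ is a surface or $C$ has genus at most one. Campana and Flenner \cite{CF90} proved that a multiple of the zero section moves in the total space of an ample bundle on a curve. The general results of Peternell \cite{Pet12}, Ottem \cite{Ott16} and Lau \cite{Lau18} concern the numerical class of $C$.

Ordinary deformation theory does not reach Theorem \ref{main}. If $C$ has genus $g$ and $\dim X=n$, then
$$\chi(N_C)=-K_X\cdot C+(n-3)(1-g).$$
For $n\ge4$ this is negative once $g$ is large compared with the degree, and the corresponding number is then negative for every cover of $C$ as well.

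\subsection{Fujita invariants}\label{fujita}
Let $X$ be a Fano manifold and put $L=-K_X$. If $Y\subset X$ is a subvariety of positive dimension and $\nu:\Yt\to Y$ is a resolution, the \emph{Fujita invariant} of $Y$ is
$$a(Y)=\min\{t\in\RR \mid K_{\Yt}+t\,\nu^*L \text{ is pseudoeffective}\}.$$
It does not depend on the resolution, and $a(X)=1$. We let $V$ be the union of all $Y$ with $a(Y)>1$. By a theorem of Hacon and Jiang \cite[Theorem 1.1]{HJ17} (see also \cite[\S3]{LT19}), \emph{$V$ is a proper closed subset of $X$}.

Lehmann and Tanimoto \cite[Theorem 1.1]{LT19} showed that every rational curve not contained in $V$ deforms in a dominant family. Theorems \ref{main} and \ref{any} can be seen as counterparts of this in arbitrary genus, where one must pass to a multiple.

\subsection{Examples}
(i) A rational curve of anticanonical degree $1$ has Fujita invariant $2$. So $V$ contains the $(-1)$-curves of a del Pezzo surface, and the lines of a hypersurface of degree $N$ in $\PP^N$.

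(ii) The set $V$ is empty for every smooth cubic hypersurface of dimension at least $3$ and every smooth quartic hypersurface of dimension at least $5$ \cite[\S4]{LT19}. So the conjecture holds for all curves on these varieties.

(iii) Hase-Liu \cite{HL25} showed that general hypersurfaces of low degree have no proper subvariety with $a(Y)\ge1$. By Theorem \ref{any}, every curve on such a hypersurface has multiples moving through any number of general points, whatever its singularities.

(iv) Ampleness cannot be weakened to nefness in the last statement of Theorem \ref{main}. On $\PP^1\times\PP^{n-1}$ the set $V$ is empty and the curve $\PP^1\times\{p\}$ has trivial normal bundle, but no integral curve in a multiple of its class joins two general points.

\section{Proof of Theorems \ref{main} and \ref{any}}

\subsection{Ruled surfaces along a curve}
In this subsection $X$ is any smooth projective variety of dimension $n$, and $g:B\to X$ is a non-constant morphism from a smooth projective curve. Fix an algebraic closure $\Kb$ of $\CC(B)$. Finite covers of $B$ will correspond to subfields of $\Kb$. The morphism $g$ defines a point $P\in X(\Kb)$.

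\begin{definition}
A \emph{positive ruled surface along $g$} consists of a finite cover $\pi:B'\to B$ by a smooth curve, a line bundle $\cL$ of positive degree on $B'$, and a rational map $\Phi:S\dashrightarrow X$, where $S$ is the projective completion of the total space of $\cL$. We require that $\Phi$ is a morphism near the zero section, equals $g\circ\pi$ on it, and is non-constant on the general fibre. The \emph{slope} of the surface is $\lambda=\deg\cL/\deg\pi$.
\end{definition}

Write $\sigma_0$ and $\sigma_\infty$ for the zero and infinity sections of $S$, and $f$ for a fibre. Then
\begin{equation}\label{sections}
\sigma_0\equiv\sigma_\infty+(\deg\cL)f,\qquad \sigma_\infty^2=-\deg\cL .
\end{equation}
Choosing a linear coordinate on the geometric generic fibre, we get from $\Phi$ a morphism $R:\PP^1_{\Kb}\to X_{\Kb}$ with $R(0)=P$. We call it the \emph{ruling} of the surface.

\begin{proposition}\label{many}
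Suppose that $\kappa=-\deg g^*K_X$ is positive, and let $0<\epsilon<1$. Then there are arbitrarily large integers $i$ with the following property. There is a collection of positive ruled surfaces along $g$, all of slope
$$\lambda\ge(1-\epsilon)\,\kappa/i,$$
whose rulings have bounded degree and have Zariski closure of dimension at least $i$ in $\Mor(\PP^1,X)_{\Kb}$.
\end{proposition}

The existence of one positive ruled surface is proved in \cite{DGG26}, and the ideas of Steps 1 and 2 below are taken from there. The harmonic sum in Step 1 goes back to Green--Griffiths \cite{GG80} and Demailly \cite{Dem11}. To obtain the dimension estimate we add the next lemma, a geometric form of Zhang's inequality of successive minima \cite[Theorem 5.2]{Zha95}.

Let $\mathcal P\to B$ be a surjective morphism from a projective variety, let $F$ be the class of a fibre, and let $\xi$ be a relatively ample $\QQ$-line bundle. Call a subvariety $W\subset\mathcal P$ \emph{horizontal} if it dominates $B$. If $W$ is horizontal of dimension $i+1$, put
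$$s(W)=-\frac{\xi^{i+1}\cdot W}{\xi^i\cdot F\cdot W}.$$
For $0\le i<\dim\mathcal P$, let $\lambda_i$ be the supremum of all $\lambda$ such that the union of the horizontal curves $\Gamma$ with $s(\Gamma)\ge\lambda$ has Zariski closure of dimension at least $i+1$. This is a finite number, because $\xi+aF$ is ample for $a\gg0$.

\begin{lemma}\label{minima}
If $W$ is horizontal of dimension $i+1$, then $s(W)\le\lambda_0+\dots+\lambda_i$.
\end{lemma}

\begin{proof}
We use induction on $i$, the case $i=0$ being clear. Let $a>\lambda_i$ be rational. Then $\xi+aF$ is pseudoeffective on a resolution of $W$. Indeed, otherwise \cite{BDPP} gives a dense set of curves $\Gamma\subset W$ with $(\xi+aF)\cdot\Gamma<0$. These are horizontal and satisfy $s(\Gamma)>a$, contrary to the definition of $\lambda_i$.

This holds for all rational $a>\lambda_i$, and $\xi+aF$ is ample for $a\gg0$. By convexity, $\xi+aF$ is big on $W$ for all $a>\lambda_i$. So $(\xi+aF)\cdot W$ is represented by an effective $\QQ$-cycle. Let $\sum n_jW_j$ be its horizontal part. Since $\xi$ is ample on the vertical components,
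$$\xi^{i+1}\cdot W+a\,\xi^i\cdot F\cdot W\ \ge\ \sum n_j\,\xi^i\cdot W_j,
\qquad \xi^i\cdot F\cdot W=\sum n_j\,\xi^{i-1}\cdot F\cdot W_j .$$
Hence $s(W)\le a+\max_j s(W_j)$. Now apply the induction hypothesis and let $a$ tend to $\lambda_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{many}]
Embed $X$ in $\PP^N$, and let its ideal be generated by forms $G_u$ of degree at most $q$. Put $\cH=g^*\O(1)$ and $d=\deg\cH$. The map $g$ is given by a nowhere vanishing section $a_0$ of $\cH^{\oplus(N+1)}$. The forms $G_u$ cut out a family of affine cones over $B$ in the total space of this bundle. Along $a_0$ the family is smooth of relative dimension $r=n+1$. By the Euler sequence, its vertical tangent bundle $E$ along $a_0$ is an extension of $g^*T_X$ by $\O_B$. Thus $\deg E=\kappa$.

\emph{Step 1: The jet bundle.} For $M\ge1$, let $J_M\to B$ be the space of polynomials
$$\phi=a_0+a_1t+\dots+a_Mt^M,\qquad a_j\in\cH^{\oplus(N+1)},$$
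such that $G_u(\phi)\equiv0 \bmod t^{M+1}$ for all $u$. Rescaling $t$ gives a grading $J_M=\Spec\bigoplus_m\cA_m$, in which the entries of $a_j$ have weight $j$.

Locally over $B$, choose relative \'etale coordinates $x_1,\dots,x_r$ on the cone which vanish along $a_0$. The coefficients $x_{l,j}$ of $t^j$ in $x_l(\phi)$, for $1\le j\le M$, identify $\bigoplus\cA_m$ with a polynomial algebra having $r$ variables of each weight $1,\dots,M$. So $\mathcal P=\Proj\bigoplus\cA_m$ is a bundle of weighted projective spaces, of total dimension $rM$. Let $\xi$ be its relatively ample $\QQ$-line bundle $\O(1)$.

A change of coordinates transforms $(x_{1,j},\dots,x_{r,j})$ by the Jacobian matrix, up to terms of degree at least two in the variables. So, filtering $\cA_m$ by the ordinary degree of monomials, we get the graded bundle
$$\bigoplus_{e_1+2e_2+\dots+Me_M=m}\Sym^{e_1}E^*\otimes\dots\otimes\Sym^{e_M}E^* .$$
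The slope of $\cA_m$ is therefore $-\kappa/r$ times the mean ordinary degree of a monomial of weight $m$. As $m\to\infty$, the mean exponent of a variable of weight $j$ is asymptotic to $m/(jrM)$, the corresponding coordinate of the barycentre of the simplex of exponents. Hence the slope of $\cA_m$ is asymptotic to $-\kappa H_M\,m/(rM)$, where $H_M=1+\frac12+\dots+\frac1M$. By Riemann--Roch it is also asymptotic to $-s(\mathcal P)\,m/(rM)$, for sufficiently divisible $m$. We conclude that
\begin{equation}\label{harmonic}
s(\mathcal P)=\kappa H_M .
\end{equation}

\emph{Step 2: From curves in $\mathcal P$ to ruled surfaces.} Consider a $\Kb$-point of the generic fibre of $\mathcal P$, with closure a horizontal curve $\Gamma$. Represent it by a non-constant polynomial $\phi$ defined over the function field of a cover $\pi:B'\to B$. The $a_j$ are then rational sections of $\pi^*\cH^{\oplus(N+1)}$. After replacing $B'$ by a further cover, the divisor
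$$\Delta=\sum_{v\in B'}\ \min_{j\ge1}\frac{\ord_v(a_j)}{j}\cdot v$$
is integral. Put $\cL=\O(\Delta)$. Then $a_j$ is a regular section of $(\pi^*\cH\otimes\cL^{-j})^{\oplus(N+1)}$, and $a_1,\dots,a_M$ have no common zero. So $\xi$ pulls back to $\cL^{-1}$ under $B'\to\mathcal P$, and
$$\deg\cL/\deg\pi=s(\Gamma).$$
If $a_j\ne0$, then $j\,s(\Gamma)\le d$. In particular $s(\Gamma)\le d$, so $\lambda_i\le d$ for all $i$.

Suppose now that $s(\Gamma)\ge qd/M$. Then $\phi$ has degree at most $M/q$ in $t$, so the congruences $G_u(\phi)\equiv0$ are equalities. Regarding $t$ as the tautological section on the total space of $\cL$, we obtain a rational map $\Phi:S\dashrightarrow X$. It is a morphism near $\sigma_0$ and equals $g\circ\pi$ on $\sigma_0$, because $a_0$ vanishes nowhere.

The entries of $\phi$ are coprime in $\Kb[t]$. Indeed, a common factor would define a horizontal curve in $S$, different from $\sigma_\infty$ and disjoint from $\sigma_0$, which is impossible by \eqref{sections}. Hence $\Phi$ is non-constant on the general fibre. So it is a positive ruled surface of slope $s(\Gamma)$, whose ruling has degree at most $M$.

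A morphism $R:\PP^1_{\Kb}\to X_{\Kb}$ of degree between $1$ and $M$ with $R(0)=P$ is given by a unique vector of coprime polynomials with constant term $a_0$. This defines a morphism from the space of such $R$ to $\mathcal P_{\Kb}$. By coprimality, it sends the ruling of $\Phi$ back to the point we started from.

\emph{Step 3: Choice of $i$.} Fix $i_0\ge1$. Suppose that
$$\lambda_i\le\max\{(1-\epsilon)\kappa/i,\ qd/M\}\qquad\text{for all } i_0\le i<rM .$$
Then Lemma \ref{minima} and \eqref{harmonic} give
$$\kappa H_M\le i_0d+(1-\epsilon)\kappa H_{rM}+rqd,$$
which is false for large $M$. So for large $M$ there is an $i\ge i_0$ for which $\lambda_i$ exceeds both $(1-\epsilon)\kappa/i$ and $qd/M$. The $\Kb$-points of the horizontal curves $\Gamma$ with $s(\Gamma)$ larger than these two numbers have closure of dimension at least $i$ in $\mathcal P_{\Kb}$. Step 2 turns them into the required collection.
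\end{proof}

\subsection{Deformations of multiples of $C$}
From now on $X$ is a Fano manifold of dimension $n$, $L=-K_X$, and $C\subset X$ is a curve. Fix a countable algebraically closed field $\Bbbk\subset\CC$ over which $X$, $C$ and $V$ are defined.

Recall that a complex point of a $\Bbbk$-variety \emph{specializes over $\Bbbk$} to another if the second lies in the smallest $\Bbbk$-closed subset containing the first. We call a curve $Z\subset X$ \emph{admissible} if its Chow point specializes over $\Bbbk$ to a multiple of $C$. Of course $C$ is admissible. If an effective cycle specializes to a multiple of $C$, then all its components are admissible. Indeed, Chow varieties of fixed degree are proper, so the specialization extends to the components.

\begin{lemma}\label{normal}
Suppose that $C$ is smooth with ample normal bundle. There is a constant $\mu>0$ with the following property. Let $h:B_1\to X$ map a smooth projective curve onto an admissible curve. Let $Q$ be a non-zero locally free quotient of $h^*T_X$ such that $T_{B_1}\to Q$ is zero. Then
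$$\deg Q\ge\mu\deg h^*L .$$
\end{lemma}

\begin{proof}
Put $\mu=\mu_{\min}(N_C)/(L\cdot C)$, where $\mu_{\min}$ is the smallest Harder--Narasimhan slope. This is positive since $N_C$ is ample.

The pair $(h,Q)$ is a morphism from $B_1$ to a Grassmann bundle $\mathbb G$ of quotients of $T_X$. Spread it out to a family of pairs of the same kind over a $\Bbbk$-variety. The closure in $\Chow(X)$ of the corresponding family of cycles contains a multiple of $C$. Restrict the family to a suitable curve, complete it and resolve. We obtain a smooth surface $\Sigma$, proper over a smooth pointed curve $(T,0)$, and a morphism $\Sigma\to\mathbb G$, such that the fibre $\Sigma_0=\sum e_j\Sigma_j$ maps onto $C$ in $X$. On the general fibre, the universal quotient $Q$ kills the tangent bundle of the fibre, and $Q$ and $L$ have the given degrees.

Let $t$ be a local parameter at $0$. A local section of $Q^*$ pulls back to a $1$-form $\eta$ on $\Sigma$ with $\eta\wedge dt=0$. Near a general point of $\Sigma_j$ we can write $t=w^{e_j}$ for an analytic coordinate $w$. Then $\eta\wedge dw=0$, so $\eta$ restricts to zero on $\Sigma_j$.

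If $\Sigma_j$ dominates $C$, it follows that on its normalization $Q$ is a quotient of the pullback of $N_C$. Finite pullback preserves semistability, so $\deg Q|_{\Sigma_j}\ge\mu\,L\cdot\Sigma_j$. If $\Sigma_j$ is contracted in $X$, then $Q|_{\Sigma_j}$ is globally generated, and the same inequality holds. Summing with the multiplicities $e_j$ proves the lemma.
\end{proof}

Positive ruled surfaces produce new admissible curves from old ones.

\begin{lemma}\label{propagate}
Let $Z$ be admissible, let $\Phi:S\dashrightarrow X$ be a positive ruled surface along the normalization of $Z$, and let $k\ge1$. For $j\gg0$ the system $|j\sigma_0|$ is base point free, and a very general member $Z'$ is smooth and irreducible. The curve $\Phi(Z')$ is admissible, and every $\Bbbk$-closed subset of $X^k$ containing $\Phi(Z')^k$ contains $\overline{\Phi(S)}^{\,k}$.
\end{lemma}

\begin{proof}
We have $H^0(S,j\sigma_0)=\bigoplus_{l=0}^jH^0(B',\cL^l)\,t^{j-l}$. So for $j\gg0$ the system is base point free, and it separates any $k$ points of $S\setminus\sigma_\infty$ lying in distinct fibres. As $\sigma_0^2>0$, Bertini's theorem shows that its general member is smooth and irreducible.

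Let $\Bbbk_1\supset\Bbbk$ be a countable algebraically closed field over which $Z$, $S$ and $\Phi$ are defined, and take $Z'$ generic over $\Bbbk_1$. Since $\Phi$ is a morphism near $\sigma_0$, the cycle $\Phi_*Z'$ specializes over $\Bbbk_1$ to $j(\deg\pi)Z$. Hence it specializes over $\Bbbk$ to a multiple of $C$, and $\Phi(Z')$ is admissible.

Finally, consider the pairs formed by $k$ points of $S\setminus\sigma_\infty$ in distinct fibres and a member of $|j\sigma_0|$ through them. They form a projective bundle over an open subset of $S^k$, hence an irreducible variety, and this variety dominates $|j\sigma_0|$. So $Z'^k$ contains a point of $S^k$ which is generic over $\Bbbk_1$. This gives the last assertion.
\end{proof}

If multiples of $C$ do not move, we can now find a subvariety that traps all positive ruled surfaces along a curve in general position on it.

\begin{lemma}\label{trap}
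Suppose that no multiple of $C$ moves through $k$ general points. Then there are an admissible curve $Z$, a countable algebraically closed field $\Bbbk_0\supset\Bbbk$, and a subvariety $Y\subsetneq X$ defined over $\Bbbk_0$, such that:
\begin{enumerate}[(i)]
\item $Z\subset Y$, and $Z$ lies in no proper $\Bbbk_0$-closed subset of $Y$;
\item every positive ruled surface along the normalization of $Z$ maps into $Y$.
\end{enumerate}
If $k=1$, we may take $\Bbbk_0=\Bbbk$, and then $C\subset Y$.
\end{lemma}

\begin{proof}
For an admissible curve $Z$, let $\Lambda(Z)$ be the smallest $\Bbbk$-closed subset of $X^k$ containing $Z^k$. It is irreducible. Choose $Z$ so that $\Lambda=\Lambda(Z)$ has maximal dimension. Choose $(x_1,\dots,x_k)\in Z^k$ generic over a countable field of definition of $Z$ containing $\Bbbk$. This point is generic in $\Lambda$ over $\Bbbk$.

We first note that $\Lambda\ne X^k$. Let $T$ be the $\Bbbk$-closure of the Chow point of $Z$. It is irreducible and contains a multiple of $C$. The $k$-tuples lying on an integral member of $T$ form a constructible set, defined over $\Bbbk$ and containing $(x_1,\dots,x_k)$. If $\Lambda=X^k$, this set would be dense, contrary to our hypothesis.

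So the field $\Bbbk(x_1,\dots,x_k)$ has transcendence degree less than $nk$ over $\Bbbk$. After renumbering, $x_k$ has transcendence degree less than $n$ over the algebraic closure $\Bbbk_0$ of $\Bbbk(x_1,\dots,x_{k-1})$. Let $Y\subsetneq X$ be the $\Bbbk_0$-closure of $x_k$. The set
$$\Lambda'=\{y\in X\mid (x_1,\dots,x_{k-1},y)\in\Lambda\}$$
is a geometric generic fibre of $\Lambda$ over its image in $X^{k-1}$, and $x_k$ lies over the generic point of $\Lambda$. Hence $Y$ is an irreducible component of $\Lambda'$, and it is the only one containing $x_k$. As $x_k\in Z\subset\Lambda'$, this proves (i).

Let $\Phi:S\dashrightarrow X$ be a positive ruled surface along the normalization of $Z$, and take $Z'$ as in Lemma \ref{propagate}. Then
$$\Lambda(\Phi(Z'))\supset\overline{\Phi(S)}^{\,k}\supset Z^k .$$
By maximality, $\Lambda(\Phi(Z'))=\Lambda$. So $\overline{\Phi(S)}$ is an irreducible subset of $\Lambda'$ containing $x_k$, and therefore lies in $Y$. This proves (ii).

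If $k=1$, then $Y$ is defined over $\Bbbk$ and contains $Z$, so it contains the support of every specialization of $Z$.
\end{proof}

\subsection{Counting rational curves}
The last ingredient is an upper bound for the dimension of a family of rulings. It is important that it takes into account the order of contact with a divisor at infinity.

\begin{lemma}\label{count}
Let $\Yt$ be a smooth projective variety and $D_0$ a reduced simple normal crossings divisor on it, both defined over $\Bbbk_0$. Let $P$ be a point of $\Yt$, with values in an algebraically closed extension field, which is generic over $\Bbbk_0$. Fix a numerical class $\beta$ and an integer $c\ge0$. Then the morphisms $R:\PP^1\to\Yt$ of class $\beta$ with $R(0)=P$ and $\ord_\infty R^*D_0=c$ form a set which is empty or has dimension at most $-K_{\Yt}\cdot\beta-c$.
\end{lemma}

\begin{proof}
We may fix the order of contact $c_j$ at $\infty$ with each component $D_j$ of $D_0$, where $\sum c_j=c$. The morphisms of class $\beta$ with these orders of contact form a locally closed subset of $\Mor(\PP^1,\Yt)$, defined over $\Bbbk_0$. Let $H$ be an irreducible component of it, with the reduced structure, containing a morphism with $R(0)=P$. As $P$ is generic, evaluation at $0$ is a dominant map $H\to\Yt$, and its fibre over $P$ has dimension $\dim H-\dim\Yt$.

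Let $R$ be a general point of $H$, and let $w_j$ be local equations of those $D_j$ which pass through $R(\infty)$. A tangent vector to $H$ at $R$ is a section $v$ of $R^*T_{\Yt}$ such that $dw_j(v)$ vanishes to order at least $c_j$ at $\infty$. Since the $dw_j$ are linearly independent, these conditions define a subsheaf $G\subset R^*T_{\Yt}$ of colength $c$. By generic smoothness, the global sections of $G$ span its fibre at $0$. So $G$ is a sum of line bundles of non-negative degree, and
\[
\dim H\le h^0(G)=-K_{\Yt}\cdot\beta-c+\dim\Yt .\qedhere
\]
\end{proof}

Now let $Z$, $Y$ and $\Bbbk_0$ be as in Lemma \ref{trap}. Let $g:B\to X$ be the normalization of $Z$, and put $\kappa=L\cdot Z>0$. By \cite[Proposition 2.61]{KM98} there is a resolution $\nu:\Yt\to Y$ on which
$$L\equiv A+D,$$
where $A$ is an ample $\QQ$-divisor and $D$ is an effective $\QQ$-divisor with simple normal crossings support $D_0$ and coefficients at most $1$. We take all of these over $\Bbbk_0$, and we write $L$ also for $\nu^*L$. Put
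$$\Theta=K_{\Yt}+L .$$

By Lemma \ref{trap}, the point $P$ is generic in $Y$ over $\Bbbk_0$, and every positive ruled surface along $g$ lifts to a rational map $\Psi:S\dashrightarrow\Yt$. We pull back divisor classes by $\Psi$ on the complement of its finitely many points of indeterminacy. Define $\alpha,\beta,\gamma\in N_1(\Yt)$ by
$$H\cdot\alpha=\frac{\Psi^*H\cdot\sigma_0}{\deg\pi},\qquad
H\cdot\beta=\Psi^*H\cdot f,\qquad
H\cdot\gamma=\frac{\Psi^*H\cdot\sigma_\infty}{\deg\pi}$$
for $H\in N^1(\Yt)$. Thus $\beta$ is the class of the lifted ruling $R:\PP^1\to\Yt$. Put $c=\ord_\infty R^*D_0$, and let $\lambda$ be the slope of the surface. We have
\begin{equation}\label{classes}
\alpha=\gamma+\lambda\beta,\qquad L\cdot\alpha=\kappa,\qquad
\gamma\in\overline{\NE}(\Yt),\qquad D\cdot\gamma\ge-\lambda c .
\end{equation}
The first relation follows from \eqref{sections}. The second holds because $\Phi=\nu\circ\Psi$ is a morphism near $\sigma_0$. The third holds because the pullback of a very ample divisor has no fixed component, and so is nef on $S$. For the fourth, note that $D$ does not contain $P$. So $\Psi^*D$ is an effective $\QQ$-divisor, and it contains $\sigma_\infty$ with multiplicity at most $c$. Now use $\sigma_\infty^2=-\deg\cL$.

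We also have
\begin{equation}\label{movable}
(K_{\Yt}+tL)\cdot\alpha\ge0\quad\text{and}\quad(K_{\Yt}+tL)\cdot\beta\ge0
\qquad\text{for } t\ge a(Y).
\end{equation}
Indeed, for rational $t>a(Y)$ the class $K_{\Yt}+tL$ is big, so it is represented by an effective $\QQ$-divisor defined over $\Bbbk_0$. This divisor does not contain $P$, so its pullback to $S$ is effective, and $\sigma_0$ and $f$ are nef.

\begin{proposition}\label{small}
Suppose that $a(Y)\le1$. Then for every $\delta>0$ there is a positive ruled surface along $g$ with $\Theta\cdot\alpha\le\delta\kappa$.
\end{proposition}

\begin{proof}
Choose $b\ge1$ such that $bA-\Theta$ is ample, and then $0<\epsilon<1$ with $b\epsilon\le\delta$. Take $i$ and a collection of ruled surfaces as in Proposition \ref{many}.

Only finitely many pairs $(\beta,c)$ occur in this collection, because $A\cdot\beta\le L\cdot\beta$ is bounded and $0\le c\le D_0\cdot\beta$. So for one of these pairs the corresponding rulings still have closure of dimension at least $i$. Fix a surface belonging to this pair. Lemma \ref{count} gives
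$$i\le-K_{\Yt}\cdot\beta-c=L\cdot\beta-\Theta\cdot\beta-c .$$
Multiplying by $\lambda$ and using \eqref{classes}, we find
\begin{align*}
(1-\epsilon)\kappa\ \le\ \lambda i\ &\le\ \kappa-L\cdot\gamma-\lambda\,\Theta\cdot\beta-\lambda c\\
&\le\ \kappa-A\cdot\gamma-\lambda\,\Theta\cdot\beta .
\end{align*}
Therefore
$$A\cdot\gamma+\lambda\,\Theta\cdot\beta\le\epsilon\kappa .$$
Both terms on the left are non-negative, by \eqref{classes} and \eqref{movable}. Moreover $\Theta\cdot\gamma\le b\,A\cdot\gamma$. Hence
\[
\Theta\cdot\alpha=\Theta\cdot\gamma+\lambda\,\Theta\cdot\beta\le b\epsilon\kappa\le\delta\kappa .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $V$ be as in \S\ref{fujita}, and let $C\not\subset V$ be smooth with ample normal bundle. Suppose that no multiple of $C$ moves through $k$ general points, and take $Z\subset Y$ as in Lemma \ref{trap}. Since $V$ is $\Bbbk$-closed and $Z$ specializes to a multiple of $C$, we have $Z\not\subset V$. So $Y\not\subset V$, which means that $a(Y)\le1$.

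Consider any positive ruled surface along $g$, and a very general $Z'\in|j\sigma_0|$ with $j\gg0$. This curve avoids the points of indeterminacy of $\Psi$. So we get a morphism $\psi:Z'\to\Yt$, of class $j(\deg\pi)\alpha$. Put $h=\nu\circ\psi:Z'\to X$. Its image is admissible by Lemma \ref{propagate}.

The image of $\psi$ meets the open set where $\nu$ is an isomorphism, so the map $\psi^*T_{\Yt}\to h^*T_X$ is injective. Let $Q$ be its cokernel modulo torsion. Then $Q\ne0$ because $Y\ne X$, and $T_{Z'}\to Q$ is zero. By Lemma \ref{normal},
$$\deg\psi^*\Theta=\deg h^*T_X-\deg\psi^*T_{\Yt}\ \ge\ \deg Q\ \ge\ \mu\deg h^*L .$$
Dividing by $j\deg\pi$, we get $\Theta\cdot\alpha\ge\mu\kappa$. Here $\mu>0$ depends only on $C\subset X$, and not on the ruled surface. This contradicts Proposition \ref{small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{any}]
Suppose that no multiple of $C$ moves through $k$ general points, and take $Y\subsetneq X$ as in Lemma \ref{trap}. If $a(Y)<1$, then \eqref{movable} gives
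$$\Theta\cdot\alpha\ge(1-a(Y))\,\kappa$$
for every positive ruled surface along $g$, again contradicting Proposition \ref{small}. So $a(Y)\ge1$, which proves the second statement. For $k=1$ we also have $C\subset Y$, which proves the first.
\end{proof}

\section{Proof of Theorem \ref{expected}}

Recall that the expected dimension of $\Mor(\PP^1,X)$ at a morphism $R$ is $-\deg R^*K_X+n$. Jovinelly, Lehmann and Riedl \cite{JLR26} used bend-and-break to show that varieties with large Fujita invariant carry large families of rational curves. The case we need also follows quickly from Proposition \ref{many}, so we include a proof.

\begin{lemma}\label{excess}
Let $X$ be a Fano manifold with $V\ne\emptyset$. Then some component of $\Mor(\PP^1,X)$ has dimension larger than expected.
\end{lemma}

\begin{proof}
Let $Y\subset X$ be a subvariety with $a(Y)>1$, and let $\nu:\Yt\to Y$ be a resolution. By \cite{BDPP} there is a curve $g:B\to\Yt$, meeting the open set where $\nu$ is an isomorphism, such that $\kappa=-\deg g^*K_{\Yt}$ is larger than $e=\deg g^*L>0$. Choose $0<\epsilon<1$ such that
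$$\theta=\frac{e}{(1-\epsilon)\kappa}<1,$$
and apply Proposition \ref{many} to $\Yt$ and $g$.

Let $\Phi:S\dashrightarrow\Yt$ be one of the resulting surfaces, with slope $\lambda$ and ruling $R$. The class $\Phi^*L$ is nef, so \eqref{sections} gives $\lambda\deg R^*L\le e$. Hence $\deg R^*L\le\theta i$. Composition with $\nu$ is injective on morphisms with $R(0)=P$. So $\Mor(\PP^1,X)$ has a component of dimension at least $i$ whose expected dimension is at most $\theta i+n$. For $i$ large this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{expected}]
By Lemma \ref{excess} we have $V=\emptyset$, so Theorem \ref{main} applies to every smooth curve with ample normal bundle. For a very general hypersurface of degree at most $N-2$ in $\PP^N$, Riedl and Yang \cite{RY19} proved that the Kontsevich space of genus zero stable maps of each positive degree is irreducible of the expected dimension. In particular, every component of $\Mor(\PP^1,X)$ has the expected dimension.
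\end{proof}

\end{document}
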